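\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\newtheorem{defn}[thm]{Definition}

\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\bA{{\mathbb A}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\one{\mathbf{1}}
\def\mmod{/\!/}
\newcommand{\lr}[1]{\langle{#1}\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\val}{val}
\numberwithin{equation}{section}

\title{On moment measures and Bia\l ynicki-Birula strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

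\begin{document}

\begin{abstract}
Heinloth and Zhang proved the moment measure conjecture of Bia\l ynicki-Birula and Sommese for torus actions on smooth varieties: the invariant open subsets that have a proper good quotient are the ones defined by moment measures. We give a short proof that uses no cohomology and treats geometric and good quotients together. It shows that the indicator function of such a subset is an integral linear combination of indicator functions of Bia\l ynicki-Birula strata.
\end{abstract}

\maketitle

\section{Introduction}

A variety with a torus action usually contains many invariant open subsets with a proper quotient, and geometric invariant theory need not produce all of them. Bia\l ynicki-Birula and Sommese \cite{BBS-conjecture} predicted that they can be classified by finite combinatorial data. The \emph{cell} of a point is the set of fixed point components met by its orbit closure. Cells can be realized as polytopes, and a \emph{moment measure} is a suitably normalized $\{0,1\}$-valued function on cells that is additive under subdivision (Definition \ref{def:measure}).

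The prediction was based on their results for tori of rank one and two \cite{BBS-rank1,BBS-rank2}, and they knew that moment measures give proper quotients. For smooth varieties the converse was established by Heinloth and Zhang \cite{HZ}, to whom we refer for the special cases known earlier. Our aim is a simpler proof of their theorem.

\begin{mthm}[Heinloth--Zhang]\label{thm:main}
Let a torus $T$ act on a smooth proper variety $X$ over an algebraically closed field, and let $\cL$ be a line bundle on $X$ that is ample on $\bG_m$-orbit closures of closed points. Let $U\subseteq X$ be a non-empty invariant open subset.

Then $U$ has a proper good quotient if and only if it is defined by a moment measure, and it has a proper geometric quotient if and only if it is defined by a geometric moment measure.
\end{mthm}

For a generic cocharacter $\lambda$ and a component $F_i$ of $X^T$, let $X_i^\lambda$ be the Bia\l ynicki-Birula stratum of points that $\lambda$ attracts to $F_i$. We obtain the hard direction of Theorem \ref{thm:main} from the following statement.

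\begin{mthm}\label{thm:strata}
In the situation of Theorem \ref{thm:main}, suppose that $U$ has a proper good quotient. Then its indicator function is a finite sum
$$\one_U=\sum_{i,\lambda} n_{i,\lambda}\,\one_{X_i^\lambda}$$
with integers $n_{i,\lambda}$ and generic cocharacters $\lambda$.
\end{mthm}

\begin{rem*}
Our definitions spell out two conventions that are implicit in \cite{HZ} and without which Theorem \ref{thm:main} would fail, see Remark \ref{rem:conventions}. The example in Appendix \ref{app:normal} shows that smoothness cannot be weakened to normality.
\end{rem*}

The proof in \cite{HZ}, the only earlier one that we know of, computes equivariant cycle classes of orbit closures by localization. For good quotients it uses the decomposition theorem to show that these classes survive on $U$, and Kirwan blow-ups to prove additivity. We keep from \cite{HZ} the idea of comparing $U$ with additive invariants attached to the fixed points, but our invariants are just the functions $\one_{X_i^\lambda}$.

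The argument runs as follows. The limits of a one-parameter family of orbits are indexed by the real cocharacters of $T$. We call a constructible function \emph{balanced} if its generic value on every family is the Euler integral of its values on the limits. For a family in $U$, the limits lying in $U$ are indexed by a non-empty closed polyhedron, so $\one_U$ is balanced. An induction over one Bia\l ynicki-Birula decomposition, with one inclusion--exclusion argument on each stratum, shows that the $\one_{X_i^\lambda}$ span all balanced functions (Proposition \ref{prop:span}). Finally, membership in $X_i^\lambda$ is read off from the polytope of a point by an Euler integral, and this gives additivity for all subdivisions at once.

Several ingredients have classical origins. The relation between degenerations of orbits and subdivisions of polytopes appears in \cite{BBS-conjecture,KSZ}, and in \cite{HZ} under the present hypothesis on $\cL$. The induction over strata is modelled on Kirwan's \cite{Kirwan}. On Grassmannians, the description of cells by strata for varying $\lambda$ is due to \cite{GGMS}, and Proposition \ref{prop:span} has an analogue in the description of valuations on matroids by Derksen and Fink \cite{DF}. Its inclusion--exclusion step is akin to the relations among Heaviside functions in \cite{VG}. Zhang \cite{Zhang} recently showed, for general stacks, that $\one_U$ is constant along connected flat families of orbit closures. The first step of our induction is of this kind.

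We prove both directions of Theorem \ref{thm:main} and use no result of \cite{HZ}. Beyond basic facts on polyhedra and quotients, we rely on Sumihiro's theorem and on the Bia\l ynicki-Birula decomposition.

\subsection*{Notation and conventions}
The ground field $k$ is algebraically closed, of any characteristic, and varieties are irreducible. We write $M$ and $N$ for the character and cocharacter lattices of $T$. For a field-valued point $x$ of $X$ and $\lambda\in N$ we put $x_\lambda:=\lim_{s\to0}\lambda(s).x$.

A \emph{good quotient} is an invariant affine morphism $q\colon U\to Y$ with $\cO_Y=(q_*\cO_U)^T$. We allow $Y$ to be an algebraic space. The quotient is \emph{geometric} if its fibers are orbits.

Let $K=k((t^{\bR}))$ be the field of Hahn series, with valuation $\val$ and valuation ring $R$. It is algebraically closed \cite{MacLane}, with value group $\bR$ and residue field $k$. As $k[[t]]\subseteq R$, normalizing a suitable curve gives the following.
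\begin{itemize}
\item[(A)] If $Z$ is a constructible subset of a finite type $k$-scheme and $y\in\overline Z$ is a closed point, then some $R$-point has special point $y$ and generic point in $Z$.
\end{itemize}

On a finite dimensional real vector space, consider the group of functions generated by indicator functions of closed convex polyhedra. It is closed under products and contains the indicator functions of relative interiors of polyhedra. The \emph{Euler integral} $\int$ is the unique homomorphism from this group to $\bZ$ with $\int\one_Q=1$ for every non-empty closed convex polyhedron $Q$, bounded or not \cite[Section I.7]{Barvinok}.

\section{Recollection on orbit closures and the moment complex}\label{sec:recollection}

In this section and the next, $X$ only needs to be normal and proper. After passing to a power, we fix a linearization of $\cL$.

\subsection{Strata and cells}
Let $F_i$ be the connected components of $X^T$, and let $w_i\in M$ be the weight of $\cL$ along $F_i$. The hypothesis on $\cL$ says that if $y\in X(k)$ is not fixed by $\lambda$, then $\cL$ has positive degree on the completed orbit map $\bP^1\to X$ of $\lambda$ through $y$. This degree is the difference of the weights at $0$ and $\infty$. So for such $y$,
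\begin{equation}\label{eq:positive}
y_\lambda\in F_i,\quad y_{-\lambda}\in F_j\quad\Longrightarrow\quad \lr{w_i-w_j,\lambda}>0.
\end{equation}

A normal $T$-variety is covered by invariant affine open subsets \cite[Corollary 2]{Sumihiro}. We fix a finite cover of $X$ of this kind and call its members \emph{charts}. Passing to non-vanishing loci of semi-invariant sections, we arrange that on each chart $\cL$ is the trivial bundle twisted by a character. On each chart $W$ we fix finitely many generators $f_a$ of $k[W]$ with $f_a(\tau.x)=\chi_a(\tau)f_a(x)$ for characters $\chi_a$.

The limit $x_\lambda$ lies in $W$ if and only if $x\in W$ and $f_a(x)=0$ whenever $\lr{\chi_a,\lambda}<0$. It is then obtained by setting the coordinates with $\lr{\chi_a,\lambda}>0$ equal to zero. Hence there are only finitely many different maps $x\mapsto x_\lambda$, and they pull back constructible sets to constructible sets. We also use the standard fact that for $y\in X(k)$ every orbit in $\overline{T.y}$ contains some $y_\lambda$.

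Call $\lambda\in N$ \emph{generic} if it pairs non-trivially with all non-zero $\chi_a$, from all charts, and with all non-zero differences $w_i-w_j$. Then $X$ is the disjoint union of the \emph{strata}
$$X_i^\lambda:=\{x\in X\mid x_\lambda\in F_i\}.$$
The \emph{cell} of a point $x$ and its polytope are
$$\cell(x):=\{i\mid x\in X_i^\lambda\text{ for some generic }\lambda\},\qquad |\cell(x)|:=\conv\{w_i\mid i\in\cell(x)\}.$$
For a closed point $y$ this is the set of $i$ for which $\overline{T.y}$ meets $F_i$, since the $\lambda$ that take $y$ to a given fixed point are described in a chart by strict inequalities. The map $x\mapsto\cell(x)$ is constructible. So every cell is the cell of a closed point, and the map is constant on a dense open subset, where its value is the \emph{generic cell}. The set of cells is the \emph{moment complex} $\cC(X)$.

\subsection{Degenerations of orbits}
For $\xi\in N_\bR$ let $t^\xi\in T(K)$ be the element with $\chi(t^\xi)=t^{\lr{\chi,\xi}}$ for all $\chi\in M$. As $X$ is proper, we have $X(K)=X(R)$. For $x\in X(K)$ we define
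$$x(\xi)\in X(k)\quad\text{as the special point of }t^\xi.x.$$
If $x$ lies in a closed invariant subset, so do all $x(\xi)$. We regard closed points as constant $K$-points.

\begin{lem}\label{lem:limits}
Let $x\in X(K)$.
\begin{enumerate}
\item The non-empty fibers of $\xi\mapsto x(\xi)$ are the relative interiors of the members of a finite polyhedral complex $\Sigma(x)$ with support $N_\bR$. Different fibers give different orbits, and the fiber through $\xi$ has codimension $\dim T.x(\xi)$.
\item For $\xi\in N_\bR$ and $\lambda\in N$ we have $x(\xi)_\lambda=x(\xi+\epsilon\lambda)$ for small $\epsilon>0$, and $x_\lambda(\xi)=x(\xi+n\lambda)$ for large $n$.
\end{enumerate}
\end{lem}
\begin{proof}
A chart $W$ that contains some $x(\xi)$ contains $x$. In such a chart, discard the coordinates that vanish at $x$ and put $\ell_a(\xi):=\val f_a(x)+\lr{\chi_a,\xi}$. Then $x(\xi)\in W$ if and only if $\xi$ lies in the polyhedron
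$$D_W:=\{\ell_a\geq0\text{ for all }a\}.$$
In that case $f_a(x(\xi))$ is the leading coefficient of $f_a(x)$ if $\ell_a(\xi)=0$, and is zero otherwise. So the fibers over points of $W$ are the relative interiors of the faces of $D_W$, and different faces give different sets of non-zero coordinates. The codimension of the face and the dimension of the orbit both equal the rank of $\{\chi_a\mid\ell_a(\xi)=0\}$. This proves (1).

For each formula in (2), take a chart containing the left hand side. In the first case $\lr{\chi_a,\lambda}\geq0$ whenever $\ell_a(\xi)=0$, and in the second case this holds for all $a$. In both cases the right hand side therefore lies in the chart, and the non-zero coordinates of either side are the leading coefficients of those $f_a(x)$ with $\ell_a(\xi)=\lr{\chi_a,\lambda}=0$.
\end{proof}

In particular, every orbit in the closure of $T.x(\xi)$ contains a point $x(\xi')$. Also, $x(\xi)$ is a fixed point exactly when $\xi$ is interior to a maximal polyhedron of $\Sigma(x)$.

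\begin{prop}\label{prop:polytopes}
Let $x\in X(K)$, and let $I(x)$ be the set of $i$ such that some $x(\xi)$ lies in $F_i$.
\begin{enumerate}
\item The weights $w_i$ for $i\in I(x)$ are pairwise distinct. For each $i\in I(x)$ there is just one maximal polyhedron $D_i\in\Sigma(x)$ whose interior maps to $F_i$, and $\cell(x(\xi))=\{i\in I(x)\mid\xi\in D_i\}$.
\item For generic $\lambda$ we have $x\in X_i^\lambda$ if and only if $i$ is the element of $I(x)$ that maximizes $\lr{w_i,\lambda}$.
\item The polytopes $|\cell(x(\xi))|$, one for each member of $\Sigma(x)$, are distinct and form a polyhedral complex with support $|\cell(x)|$. Moreover $\dim|\cell(x(\xi))|=\dim T.x(\xi)$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a non-zero vector $v$ in the $K$-line $x^*\cL$. The extension of $t^\xi.x$ to an $R$-point defines an $R$-lattice in $(t^\xi.x)^*\cL$. Let $\psi(\xi)$ be the valuation of $t^\xi.v$ with respect to this lattice. If $\cL$ is given by the character $w$ on a chart $W$, then $\psi$ is affine with slope $w$ on $D_W$. Thus $\psi$ is continuous, and it has slope $w_i$ on any maximal polyhedron whose interior maps to $F_i$.

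Let $\xi$ be in the relative interior of a wall of $\Sigma(x)$, and let $\lambda\in N$ be transverse to this wall. Then $x(\xi)_{\pm\lambda}=x(\xi\pm\epsilon\lambda)$, so \eqref{eq:positive} says that the derivative of $\psi$ in direction $\lambda$ increases strictly across the wall. Hence $\psi$ is convex, and its domains of linearity are exactly the maximal polyhedra of $\Sigma(x)$. These therefore have distinct slopes. Together with the first formula of Lemma \ref{lem:limits}(2) this gives (1).

By the second formula, $x\in X_i^\lambda$ if and only if $n\lambda$ is interior to $D_i$ for large $n$. As $\psi$ is the maximum of its affine pieces, this gives (2). So $\cell(x)$ indexes the vertices of $\conv\{w_i\mid i\in I(x)\}$, and this polytope is $|\cell(x)|$.

By (1), the subdifferential of $\psi$ at $\xi$ is $|\cell(x(\xi))|$. The subdifferentials of a maximum of finitely many affine functions subdivide the convex hull of the slopes, and this subdivision is dual to the decomposition into domains of linearity, with codimension corresponding to dimension \cite[Section 3.1]{MS}. This is (3).
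\end{proof}

For a closed point $y$ the complex $\Sigma(y)$ is a fan and $y(0)=y$. Thus $I(y)=\cell(y)$, and $T.z\mapsto|\cell(z)|$ is a bijection from the orbits in $\overline{T.y}$ to the non-empty faces of $|\cell(y)|$. We call the cells of these orbits, including $\cell(y)$ itself, the \emph{faces} of $\cell(y)$.

\subsection{Definition of moment measures}
We write $|c|^\circ$ for the relative interior of $|c|$. A \emph{subdivision} of a cell $c$ is a finite family of cells $c_j$ such that $|c|^\circ$ is the disjoint union of the $|c_j|^\circ$, and such that vertices at the same position are the same fixed point component, i.e., $i\mapsto w_i$ is injective on $c\cup\bigcup_jc_j$.

\begin{defn}\label{def:measure}
A function $m\colon\cC(X)\to\{0,1\}$ is a \emph{moment measure} if
\begin{enumerate}
\item[(a)] $m(c)=\sum_jm(c_j)$ for every subdivision of a cell $c$, and
\item[(b)] $m$ has value $1$ on exactly one face of the generic cell.
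\end{enumerate}
It is \emph{geometric} if it vanishes on all cells that are not of maximal dimension. The subset $U_{(m)}\subseteq X$ defined by $m$ consists of the points whose cell has a face of measure $1$.
\end{defn}

\begin{rem}\label{rem:conventions}
The wording in \cite[Section 2]{HZ} is looser in two places. We have written out what the proofs there use.

First, the condition on vertices is not stated there. It is automatic if the $w_i$ are distinct, but cannot be omitted in general. For the diagonal $\bG_m$-action on $\bP^1\times\bP^1$ with $\cL=\cO(1,1)$, the orbits $\bG_m\times\{0\}$ and $\{0\}\times\bG_m$ have the same polytope. The open subset $\bG_m\times\bP^1$ has quotient $\bP^1$ and contains only the first of them.

Second, (a) is stated there only for $m(c)=1$, and (b) is replaced by $m\neq0$. The measures that we construct satisfy these weaker conditions a fortiori. For geometric quotients the weaker conditions also suffice for the converse (Remark \ref{rem:weak}). For good quotients they do not: on $\bP^1$ they allow $m\equiv1$, although $\bP^1$ has no good quotient by $\bG_m$.
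\end{rem}

\section{Construction of proper quotients from moment measures}\label{sec:sufficiency}

This section contains the direction of Theorem \ref{thm:main} that goes back to Bia\l ynicki-Birula and Sommese. The other direction uses only the first lemma, which is the usual semistable reduction for tori.

\begin{lem}\label{lem:lift}
Let $q\colon U\to Y$ be a good quotient of an invariant open subset of $X$, let $x\in U(K)$, and let $z\in Y(R)$ extend $q(x)$. Then the $\xi$ for which $t^\xi.x$ extends to an $R$-point of $U$ over $z$ form a non-empty closed polyhedron.
\end{lem}
\begin{proof}
We have $U\times_Y\Spec R=\Spec A$ for a finitely generated $M$-graded $R$-algebra $A$ with $A_0=R$. Choose homogeneous generators $f_a$, transforming by characters $\chi_a$. The set in question is defined by the inequalities $\val f_a(x)+\lr{\chi_a,\xi}\geq0$ for those $a$ with $f_a(x)\neq0$. If it were empty, Farkas' lemma would give $n_a\geq0$ with $\sum n_a\chi_a=0$ and $\sum n_a\val f_a(x)<0$. The $n_a$ can be taken integral because the $\chi_a$ are. Then $\prod f_a^{n_a}\in A_0=R$ would have negative valuation.
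\end{proof}

\begin{lem}\label{lem:criterion}
Let $U\subseteq X$ be an invariant open subset with the following property:
\begin{itemize}
\item[$(*)$] For every $x\in U(K)$, exactly one of the points $x(\xi)$ lies in $U$ and has a closed orbit there.
\end{itemize}
Then $U$ has a good quotient that is a proper scheme.
\end{lem}
\begin{proof}
\noindent{\sc Step 1: Saturated neighborhoods.}
Let $T.y$ be a closed orbit of $U$ and $W\subseteq U$ an invariant affine open neighborhood of it. The set
$$Z:=\{x\in W\mid x_\lambda\in U\smallsetminus W\text{ for some }\lambda\in N\}$$
is invariant and constructible. Suppose that $y\in\overline Z$. By (A) there are $x\in W(K)$ and $\lambda$ with $x(0)=y$ and $x_\lambda\in(U\smallsetminus W)(K)$. By $(*)$ some $x_\lambda(\xi)$ has a closed orbit in $U$. This point is not in $W$, so it differs from $y$. It is of the form $x(\xi+n\lambda)$, which contradicts $(*)$ for $x$.

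So $T.y$ and $\overline Z\cap W$ are disjoint closed invariant subsets of $W$, and some $f\in k[W]^T$ vanishes on $Z$ but not at $y$. The affine open set $W_f$ contains the closure in $U$ of each of its orbits. As every orbit closure in $U$ contains a closed orbit, finitely many invariant affine open sets $U_\alpha$ with this property cover $U$.

\medskip
\noindent{\sc Step 2: Gluing.}
A point of $U_\alpha$ lies in $U_\beta$ if and only if the closed orbit in its fiber of $U_\alpha\to U_\alpha\mmod T$ does. So $U_\alpha\cap U_\beta$ is the preimage of an open subset of $U_\alpha\mmod T$, which is then its categorical quotient. Hence the affine quotients glue to a good quotient $q\colon U\to Y$, where $Y$ is a scheme of finite type.

\medskip
\noindent{\sc Step 3: Properness.}
Every $K$-point of $Y$ is of the form $q(x)$. Let $y=x(\xi_0)$ be the point given by $(*)$. Then $q(t^{\xi_0}.x)$ extends $q(x)$ to an $R$-point. By Lemma \ref{lem:lift}, the special point of any extension is $q(x(\xi))$ for some $x(\xi)\in U$. The closed orbit in $\overline{T.x(\xi)}\cap U$ contains a point $x(\xi')$, which has to be $y$. Thus all extensions have special point $q(y)$. They factor through one affine neighborhood of it and so coincide.

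By (A), uniqueness of extensions shows that the diagonal of $Y$ is closed, and existence shows that $Y$ is closed in a Nagata compactification. So $Y$ is proper.
\end{proof}

\begin{thm}[Bia\l ynicki-Birula--Sommese]\label{thm:sufficient}
For every moment measure $m$, the set $U_{(m)}$ is open and non-empty and has a proper good quotient. If $m$ is geometric, so is the quotient.
\end{thm}
\begin{proof}
Let $\overline m(x)$ be the sum of the values of $m$ on the faces of $\cell(x)$. For $x\in X(K)$, Proposition \ref{prop:polytopes} provides a subdivision of each of these faces, so
\begin{equation}\label{eq:mass}
\overline m(x)=\sum_{y\in\{x(\xi)\,\mid\,\xi\in N_\bR\}}m(\cell(y))\ \geq\ \overline m(x(0)).
\end{equation}
By (A) every closed point is $x(0)$ for some $x$ whose cell is generic, so $\overline m\leq1$. Thus $U_{(m)}=\{\overline m=1\}$. This set is non-empty and constructible, and its complement is closed by (A) and \eqref{eq:mass}.

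Since no cell has two faces of measure $1$, the closed orbits of $U_{(m)}$ are exactly the orbits whose cell has measure $1$. So the equality in \eqref{eq:mass} gives $(*)$, and Lemma \ref{lem:criterion} applies. If $m$ is geometric, the closed orbits have maximal dimension. Then all orbits of $U_{(m)}$ are closed, and the quotient is geometric.
\end{proof}

\begin{rem}\label{rem:weak}
Suppose that $m$ is supported on cells of maximal dimension, that (a) holds whenever $m(c)=1$, and that $U_{(m)}$ is open, as Theorem \ref{thm:main} assumes. Then the equality in \eqref{eq:mass} still holds for $x\in U_{(m)}(K)$, because proper faces contribute zero to both sides. So $(*)$ holds and $U_{(m)}$ has a proper geometric quotient.
\end{rem}

\section{Balanced functions and Bia\l ynicki-Birula strata}\label{sec:balanced}

From now on $X$ is smooth. In this section we prove Theorem \ref{thm:strata}.

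\begin{defn}
A constructible function $g\colon X\to\bZ$ is \emph{balanced} if
$$g(x)=\int_{\xi\in N_\bR}g(x(\xi))\qquad\text{for all }x\in X(K).$$
Here $g(x)$ is the value of $g$ at the image of $\Spec K\to X$. The Euler integral exists by Lemma \ref{lem:limits}(1).
\end{defn}

\begin{lem}\label{lem:balanced}
The following functions are balanced:
\begin{enumerate}
\item $\one_U$, for every invariant open subset $U$ with a proper good quotient;
\item $\one_{X_i^\lambda}$, for every $i$ and every generic $\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $x\notin U(K)$, then no $x(\xi)$ lies in $U$. If $x\in U(K)$, its image in the quotient extends uniquely to an $R$-point by the valuative criterion (for algebraic spaces, see \cite[Tag 0A40]{Stacks}). So $\{\xi\mid x(\xi)\in U\}$ is the polyhedron of Lemma \ref{lem:lift}, which has Euler integral $1$.

(2) If $i\notin I(x)$, both sides vanish. Otherwise, use a chart to write $D_i=\{\ell_a\geq0\}$ with affine functions $\ell_a$ of slopes $\chi_a\neq0$. Then $\lr{\chi_a,\lambda}\neq0$. Let $J$ be the set of $a$ with $\lr{\chi_a,\lambda}<0$.

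By Lemma \ref{lem:limits}(2), $x(\xi)\in X_i^\lambda$ if and only if $\xi+\epsilon\lambda$ is interior to $D_i$ for small $\epsilon>0$. Hence, as a function of $\xi$,
$$\one_{X_i^\lambda}(x(\xi))=\prod_{a\notin J}\one_{\{\ell_a\geq0\}}\cdot\prod_{a\in J}\bigl(1-\one_{\{\ell_a\leq0\}}\bigr).$$
Every polyhedron in the expansion of this product contains $n\lambda$ for large $n$. So the integral is $\sum_{J'\subseteq J}(-1)^{\#J'}$, which is $1$ if $J=\varnothing$ and $0$ otherwise. Finally, $J=\varnothing$ means that $n\lambda$ is interior to $D_i$ for large $n$, that is, $x\in X_i^\lambda$.
\end{proof}

Smoothness enters only through the following form of the theorem of Bia\l ynicki-Birula \cite[Theorems 2.1 and 4.1]{BB}. Fix a generic $\lambda_0$ and put $X_i:=X_i^{\lambda_0}$. Then $F_i$ is smooth, hence irreducible, and $X_i$ is locally closed. Moreover, $F_i$ is covered by open sets $B$ over which the limit map $X_i\to F_i$ is $T$-equivariantly isomorphic to a projection
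$$V=B\times\bA^d\to B,$$
where $T$ acts on $\bA^d$ by characters $\chi_1,\dots,\chi_d$ with $\lr{\chi_a,\lambda_0}>0$. (The reference gives $\lambda_0$-equivariant coordinates. To make them $T$-equivariant, take $B$ small and affine, and lift a homogeneous basis of the conormal module of $B\subseteq V$ to homogeneous functions. These are coordinates by the graded Nakayama lemma and a dimension count.)

\begin{prop}\label{prop:span}
Every balanced function is an integral linear combination of the functions $\one_{X_i^\lambda}$ with $\lambda$ generic.
\end{prop}
\begin{proof}
Number the $F_i$ so that $\lr{w_i,\lambda_0}$ is non-decreasing. Suppose that $g$ is balanced and vanishes on $X_{<i}:=\bigcup_{j<i}X_j$. We will subtract from $g$ a combination of the $\one_{X_i^\lambda}$ so that the result vanishes on $X_{<i}\cup X_i$. The result is again balanced by Lemma \ref{lem:balanced}(2), so the proposition follows by induction on $i$. Such a subtraction does not change $g$ on $X_{<i}$. Indeed, if a closed point lies in $X_i^\lambda\cap X_j$ with $j\neq i$, then $\lr{w_j,\lambda_0}>\lr{w_i,\lambda_0}$ by Proposition \ref{prop:polytopes}(2), so $j>i$.

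Choose a non-empty $V=B\times\bA^d\subseteq X_i$ as above. For $x=(b,z)\in B(R)\times K^d$ put
$$D(x):=\{\xi\mid\val z_a+\lr{\chi_a,\xi}\geq0\text{ for all }a\},$$
where $\val 0=\infty$. For $\xi\in D(x)$ the point $x(\xi)$ lies in $V$ and is computed coordinatewise. It is a single point of $F_i$ on the interior of $D(x)$, which is non-empty, and it is not fixed on the boundary. So $D(x)$ is the polyhedron $D_i$ of $\Sigma(x)$. For $\xi\notin D(x)$, Proposition \ref{prop:polytopes}(1) therefore gives $x(\xi)\in X_j$ with $j\in I(x)\smallsetminus\{i\}$. As $x\in X_i$, part (2) of that proposition gives $j<i$. Thus
\begin{equation}\label{eq:escape}
x(\xi)\in X_{<i}\quad\text{and}\quad g(x(\xi))=0\qquad\text{for all }\xi\notin D(x).
\end{equation}
For $S\subseteq\{1,\dots,d\}$ let $V_S\cong B\times\bG_m^S$ be the locus where $z_a\neq0$ exactly for $a\in S$.

\medskip
\noindent{\sc Step 1: The function $g$ is constant on $V_S$.}
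Let $g_S$ be the generic value of $g$ on $V_S$, and let $y\in V_S$ be a closed point. By (A) there is $x\in V_S(R)$ with special point $y$ and $g(x)=g_S$. Then $D(x)=D(y)$, and $x(\xi)=y(\xi)$ on this set. By \eqref{eq:escape} the integrands for $x$ and $y$ agree everywhere, so $g(y)=g(x)=g_S$.

\medskip
\noindent{\sc Step 2: Inclusion--exclusion.}
By M\"obius inversion,
$$g_S=\sum_{A\supseteq S}n_A,\qquad\text{where}\quad n_A:=\sum_{S\supseteq A}(-1)^{\#(S\smallsetminus A)}g_S.$$
We claim that if $n_A\neq0$, then $A=\{a\mid\lr{\chi_a,\lambda_A}\geq0\}$ for some generic $\lambda_A$.

Fix $b\in B(k)$. For $S\supseteq A$ define $x_S=(b,z)\in V_S(K)$ by
$$z_a=t^{-1}\ \text{ for }a\in A,\qquad z_a=t\ \text{ for }a\in S\smallsetminus A,\qquad z_a=0\ \text{ for }a\notin S.$$
Since $g$ is balanced,
$$n_A=\int_{\xi\in N_\bR}\ \sum_{S\supseteq A}(-1)^{\#(S\smallsetminus A)}g(x_S(\xi)).$$
If $\lr{\chi_a,\xi}<1$ for some $a\in A$, every term of the sum vanishes by \eqref{eq:escape}. If $\lr{\chi_a,\xi}>-1$ for some $a\notin A$, the terms for $S\not\ni a$ and $S\cup\{a\}$ cancel. Indeed, the $a$-th coordinate of $t^\xi.x_{S\cup\{a\}}$ then has positive valuation, so either the two special points coincide or both terms vanish by \eqref{eq:escape}.

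Hence, if $n_A\neq0$, some $\xi$ has $\lr{\chi_a,\xi}\geq1$ for all $a\in A$ and $\lr{\chi_a,\xi}\leq-1$ for all $a\notin A$. The open cone of vectors with these signs is thus non-empty, so it contains a generic $\lambda_A\in N$.

\medskip
\noindent{\sc Step 3: Subtracting strata.}
Let $y\in V_S$ be a closed point and $n_A\neq0$. If $S\subseteq A$, the limit $y_{\lambda_A}=y(\lambda_A)$ lies in $F_i$. Otherwise it lies in $X_{<i}$ by \eqref{eq:escape}, and so not in $F_i$. Therefore the balanced function
$$g':=g-\sum_{n_A\neq0}n_A\one_{X_i^{\lambda_A}}$$
vanishes on $V$, as well as on $X_{<i}$. Let $V'=B'\times\bA^d$ be any other non-empty trivialization. By Step 1 applied to $g'$, this function is constant on each $V'_S$. As $F_i$ is irreducible, $B'$ meets $B$, so each $V'_S$ meets $V$. Thus $g'$ vanishes on all of $X_i$.
\end{proof}

Lemma \ref{lem:balanced}(1) and Proposition \ref{prop:span} together prove Theorem \ref{thm:strata}.

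\section{Proof of the main result for good and geometric quotients}

In view of Theorem \ref{thm:sufficient}, it remains to construct a moment measure from a non-empty $U$ with a proper good quotient $q\colon U\to Y$. For $y\in X(k)$ put $\mu(y):=1$ if $T.y$ is a closed orbit of $U$, and $\mu(y):=0$ otherwise. The closure of an orbit of $U$ contains exactly one closed orbit of $U$, and the closure of any other orbit misses $U$. Orbits in $\overline{T.y}$ also correspond to faces of $|\cell(y)|$. This gives two identities of the same shape:
\begin{equation}\label{eq:faces}
\one_U(y)=\sum_{T.z\subseteq\overline{T.y}}\mu(z),\qquad\qquad
\one_{|\cell(y)|}=\sum_{T.z\subseteq\overline{T.y}}\one_{|\cell(z)|^\circ}.
\end{equation}

Write $\one_U=\sum n_{i,\lambda}\one_{X_i^\lambda}$ as in Theorem \ref{thm:strata}, and consider the slabs
$$H_{i,\lambda}:=\{u\in M_\bR\mid 0\leq\lr{u-w_i,\lambda}<1\}.$$
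Each is a difference of two closed half-spaces. So for a lattice polytope $P$, the integral $\int\one_P\one_{H_{i,\lambda}}$ is $1$ if the maximum of $\lambda$ on $P$ equals $\lr{w_i,\lambda}$, and is $0$ otherwise.

Let $I$ be any set of fixed point components on which $i\mapsto w_i$ is injective. Define an additive functional on Euler integrable functions on $M_\bR$ by
$$\varphi_I(f):=\sum_{i\in I}\sum_\lambda n_{i,\lambda}\int f\cdot\one_{H_{i,\lambda}}.$$
Suppose that $\cell(y)\subseteq I$. Then $y\notin X_i^\lambda$ for $i\notin I$. A generic $\lambda$ takes distinct values on the $w_i$ with $i\in I$. So for $i\in I$, Proposition \ref{prop:polytopes}(2) shows that $y\in X_i^\lambda$ if and only if the maximum of $\lambda$ on $|\cell(y)|$ equals $\lr{w_i,\lambda}$. Hence $\one_U(y)=\varphi_I(\one_{|\cell(y)|})$. By \eqref{eq:faces} and induction on $\dim T.y$ we conclude that
\begin{equation}\label{eq:final}
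\mu(y)=\varphi_I\bigl(\one_{|\cell(y)|^\circ}\bigr)\qquad\text{whenever }\cell(y)\subseteq I.
\end{equation}

Taking $I=\cell(y)$ shows that $\mu(y)=m(\cell(y))$ for a function $m\colon\cC(X)\to\{0,1\}$. For a subdivision $(c_j)$ of a cell $c$, take $I=c\cup\bigcup_jc_j$ and apply $\varphi_I$ to $\one_{|c|^\circ}=\sum_j\one_{|c_j|^\circ}$. By \eqref{eq:final} this gives $m(c)=\sum_jm(c_j)$. The first identity in \eqref{eq:faces}, applied to a point of $U$ with generic cell, is condition (b). So $m$ is a moment measure, and the same identity shows that $U=U_{(m)}$.

Finally, suppose that $q$ is geometric. Every orbit of $U$ is then a fiber of $q$, so its dimension is at least that of the general fiber, which is the maximal orbit dimension. Thus $m$ is geometric. This completes the proof of Theorem \ref{thm:main}.\qed

\appendix
\section{An example on a normal variety}\label{app:normal}

It is suggested in \cite{HZ} that Theorem \ref{thm:main} might extend to normal varieties. With cells defined as above, it does not. The example makes independent choices in the special fibers of a family of toric varieties, in the spirit of \cite{Hausen}.

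Let $f,g$ be coprime binary quadratic forms with simple roots, and put
$$X:=\{f\,x_0x_3=g\,x_1x_2\}\subseteq\bP^3\times\bP^1.$$
This is a connected three-dimensional hypersurface with finitely many singular points, hence a normal projective variety. Let $T=\bG_m^2$ act on $\bP^3$ with weights $(0,0),(1,0),(0,1),(1,1)$. The fixed point components $F_0,\dots,F_3$ are the four coordinate sections of $X\to\bP^1$.

Each smooth fiber contains one two-dimensional orbit, and each of the four singular fibers contains two. Choose one such orbit in every fiber and let $U$ be their union. Locally over $\bP^1$, the set $U$ is the locus where three given coordinates are non-zero, and the equation determines the fourth. So $U$ is open and is a $T$-torsor over $\bP^1$. In particular it has a proper geometric quotient.

Over either root of $f$ the two available orbits have cells $\{0,1,3\}$ and $\{0,2,3\}$. If we choose differently at the two roots, then $U$ contains just one of two orbits with the same cell. So it is not of the form $U_{(m)}$.

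\begin{thebibliography}{99}

\bibitem{Barvinok} A.~Barvinok, \emph{A course in convexity}, Grad. Stud. Math. 54, Amer. Math. Soc., 2002.

\bibitem{BB} A.~Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973), 480--497.

\bibitem{BBS-rank1} A.~Bia\l ynicki-Birula and A.~J. Sommese, \emph{Quotients by $\mathbb C^*$ and $\mathrm{SL}(2,\mathbb C)$ actions}, Trans. Amer. Math. Soc. 279 (1983), 773--800.

\bibitem{BBS-rank2} A.~Bia\l ynicki-Birula and A.~J. Sommese, \emph{Quotients by $\mathbb C^*\times\mathbb C^*$ actions}, Trans. Amer. Math. Soc. 289 (1985), 519--543.

\bibitem{BBS-conjecture} A.~Bia\l ynicki-Birula and A.~J. Sommese, \emph{A conjecture about compact quotients by tori}, in: Complex analytic singularities, Adv. Stud. Pure Math. 8, 1987, 59--68.

\bibitem{DF} H.~Derksen and A.~Fink, \emph{Valuative invariants for polymatroids}, Adv. Math. 225 (2010), 1840--1892.

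\bibitem{GGMS} I.~M. Gelfand, R.~M. Goresky, R.~D. MacPherson and V.~V. Serganova, \emph{Combinatorial geometries, convex polyhedra, and Schubert cells}, Adv. Math. 63 (1987), 301--316.

\bibitem{Hausen} J.~Hausen, \emph{Complete orbit spaces of affine torus actions}, Internat. J. Math. 20 (2009), 123--137.

\bibitem{HZ} J.~Heinloth and X.~Zhang, \emph{On the moment measure conjecture}, Math. Ann. 391 (2025), 4473--4507; arXiv:2312.05951.

\bibitem{KSZ} M.~M. Kapranov, B.~Sturmfels and A.~V. Zelevinsky, \emph{Quotients of toric varieties}, Math. Ann. 290 (1991), 643--655.

\bibitem{Kirwan} F.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Math. Notes 31, Princeton Univ. Press, 1984.

\bibitem{MS} D.~Maclagan and B.~Sturmfels, \emph{Introduction to tropical geometry}, Grad. Stud. Math. 161, Amer. Math. Soc., 2015.

\bibitem{MacLane} S.~MacLane, \emph{The universality of formal power series fields}, Bull. Amer. Math. Soc. 45 (1939), 888--890.

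\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem{Sumihiro} H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. 14 (1974), 1--28.

\bibitem{VG} A.~N. Varchenko and I.~M. Gelfand, \emph{Heaviside functions of a configuration of hyperplanes}, Funct. Anal. Appl. 21 (1987), 255--270.

\bibitem{Zhang} X.~Zhang, \emph{Finiteness of open substacks with proper moduli spaces}, arXiv:2610.16706.

\end{thebibliography}

\end{document}
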